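\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{AssL}{Assumption (Law)}
\newtheorem*{AssT}{Assumption (Tightness)}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\fa}{\widehat{\varphi_a}}

\title[The maximum of partial sums: a short proof]{A short proof of the tail
asymptotic for the maximum of partial sums in families of trace functions}
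\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Leb26}, Lebreton determined the asymptotic size of the logarithm of the
proportion of functions with a large partial sum, in a class of families of periodic
functions which contains those attached to Birch and Kloosterman sums.

We give a shorter, self-contained proof, with the same hypotheses, range and error
term. Its main ingredients are an explicit majorant by a cosine polynomial of degree
at most two, and a single dyadic decomposition of the endpoint of the sum.

The argument also gives Lebreton's structure theorem with better exponents, and shows
that the error term in the asymptotic formula is best possible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For a function $\varphi:\Z\to\mathbb{C}$ of period $m\geq 2$, put
\[
\M(\varphi):=\max_{t\in[0,1]}\Big|\frac1{\sqrt m}\sum_{0\leq n\leq mt}\varphi(n)\Big|,
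\qquad
\widehat\varphi(h):=\frac1{\sqrt m}\sum_{n\in\Z/m\Z}\varphi(n)e_m(-hn),
\]
where $e_m(n)=e^{2\pi in/m}$. When $\widehat\varphi$ is bounded, the
P\'olya--Vinogradov inequality gives $\M(\varphi)\ll\log m$. In natural families
$\M(\varphi)$ is typically of constant size, and one asks how rarely it exceeds a
large number $V$. For Dirichlet characters, this question is treated in \cite{BGGK18}
and, very recently, in \cite{DWZZ26}.

For the Birch sums, where $m=p$ is prime and $\varphi_a(n)=e_p(n^3+an)$, Kowalski and
Sawin \cite{KS16} showed that the limiting proportion of $a$ with $\M(\varphi_a)>V$
decays doubly exponentially in $V$. Lamzouri \cite{Lam20} allowed $V$ to grow with $p$,
and proved a lower bound of the form $\exp(-(A_0+o(1))e^{\pi V/2})$ with an explicit
$A_0$. Autissier, Bonolis and Lamzouri \cite{ABL21} then showed that the proportion is
$\exp(-e^{\pi V/2+O(1)})$, as a special case of a result on general families. Finally,
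Lebreton \cite{Leb26} obtained an upper bound with the constant $A_0$, also for general
families. The purpose of this note is to simplify the proof of that result.

\subsection{Main results}
Consider a finite family $\{\varphi_a\}_{a\in\Omega_m}$ of $m$-periodic functions. We
write $\Prob_m$ and $\E_m$ for probability and expectation when $a$ is uniform in
$\Omega_m$, and $\log_j$ for the $j$-fold iterated logarithm. Set
\[
S_m(a,t):=\frac1{\sqrt m}\sum_{0\leq n\leq mt}\varphi_a(n),
\qquad
\Ncal_m(V):=\Prob_m\big(\M(\varphi_a)>V\big).
\]
The hypotheses are those of \cite{Leb26}. They are satisfied by the Birch sums and by
the two-parameter Kloosterman sums, among others; see \cite{ABL21,Leb26}.

\begin{AssL}
There are constants $C,C_2>0$ and $C_1>1$, and a symmetric random variable $\X$ with
values in $[-C,C]$, with the following properties.
\begin{itemize}
\item $\Prob(\X>C-\varepsilon)\gg\varepsilon^{C_2}$ for $0<\varepsilon\leq1$.
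\item Every $\fa(h)$ lies in $[-C,C]$.
\item If $(\X(h))_{h\in\Z}$ are independent copies of $\X$, then for
$1\leq k\leq\log m/\log_2m$ and integers $h_1,\dots,h_k\in(-m/2,m/2]$,
\[
\E_m\big[\fa(h_1)\cdots\fa(h_k)\big]
=\E\big[\X(h_1)\cdots\X(h_k)\big]+O\big(C_1^km^{-1/2}\big).
\]
\end{itemize}
\end{AssL}

\begin{AssT}
For some $\alpha\geq1$ and $0<\delta<1/4$, with $I$ running over intervals,
\[
\E_m\bigg[\max_{|I|\leq m^{1/2+\delta}}
\Big|\frac1{\sqrt m}\sum_{n\in I}\varphi_a(n)\Big|^\alpha\bigg]\ll m^{-\delta}.
\]
\end{AssT}

Let $\gamma$ be Euler's constant. Put $L(y):=\log\E[e^{y\X}]$, let
$f_\X(y):=L(y)-Cy\mathbf 1_{y\geq1}$ for $y\geq0$, and define
\[
I_\X:=\frac1C\int_0^\infty\frac{f_\X(y)}{y^2}\,dy,
\qquad
A_0:=\frac{C}{2e}\exp(-\gamma-I_\X).
\]
From now on, implied constants depend at most on the law of $\X$ (which determines
$C$). The meaning of ``$m$ large'' may depend on all the constants in the two
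assumptions. The following is \cite[Theorem 1.1]{Leb26}.

\begin{thm}\label{thm:main}
Suppose that Assumptions (Law) and (Tightness) hold and that $m$ is large. There is
$V_0>0$, depending only on $\X$, such that uniformly for
\begin{equation}\label{eq:range}
V_0\leq V\leq\frac C\pi(\log_2m-2\log_3m)-V_0
\end{equation}
we have
\[
\Ncal_m(V)=\exp\Big[-A_0e^{\pi V/C}\Big(1+O\Big(\frac1V\Big)\Big)\Big].
\]
\end{thm}

The error $O(1/V)$ cannot be replaced by $o(1/V)$; see Remark \ref{rem:sharp}.

For each $a$, choose $(t_a,\theta_a)\in[0,1]^2$ with
$\M(\varphi_a)=|\Re(e^{\pi i\theta_a}S_m(a,t_a))|$. The same proof locates this point.
In \cite[Theorem 1.2]{Leb26}, the next result appears with the exponents $1/5$ and
$4/5$ in place of $2/5$ and $9/10$.

\begin{thm}\label{thm:structure}
Under the same hypotheses, there are $V_0,c>0$, depending only on $\X$, with the
following property. For $V$ in the range \eqref{eq:range}, all but a proportion
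$O(\exp(-cV^{-4/5}e^{\pi V/C}))$ of the elements $a$ with $\M(\varphi_a)>V$ satisfy
\[
\M(\varphi_a)=V+O(V^{-4/5}),\qquad
t_a=\tfrac12+O(V^{-2/5}),\qquad
\theta_a=\tfrac12+O(V^{-9/10}).
\]
\end{thm}

We keep Lebreton's plan for the upper bound: estimate the Laplace transform of
$\Re(e^{\pi i\theta}S_m(a,t))$ uniformly in $(t,\theta)$, then apply Chernoff's bound
on a grid. The use of $L(\lambda y)\leq\lambda L(y)$, the pairing of the frequencies
$\pm h$ and the way the frequency $0$ is absorbed are also taken from \cite{Leb26}. An
unweighted form of the underlying extremal problem was solved in
\cite[Theorem 2.1]{ABL21}. The two long parts of \cite{Leb26} are replaced as follows.
\begin{itemize}
\item In \cite[\S\S2.3--2.5]{Leb26}, the paired coefficients are written as a cosine
polynomial with constant term $1$, minus a defect. The necessary saving comes from a
study of the defect along the multiples of $t$, combined with a convexity comparison
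and sharp inequalities for truncated cosine sums. Here the saving is already in the
constant term of the majorant (Proposition \ref{pro:majorant}), and it only remains to
compare one cosine series with $-\log(2\sin\pi t)$.
\item In \cite[\S\S3.2--3.3]{Leb26}, the frequencies are split into several ranges,
each with its own grid and exceptional set. The Laplace transform of the full sum is
then computed off these sets, which requires their contribution to each moment. Here
one chaining argument replaces the full sum by a short sum (Proposition
\ref{pro:chain}). The short sum is suitably bounded for \emph{every} $a$, so its
Laplace transform follows from Taylor's formula, with no exceptional set.
\end{itemize}
Chaining is Kolmogorov's classical method. It underlies the tightness criterion used in
\cite{KS16}, and binary expansions of the endpoint were applied to character sums in
\cite{MV79,BG13}. The passage from moments to Laplace transforms follows \cite{Lam20}.
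The lower bound in Theorem \ref{thm:main} is due to \cite{Lam20,ABL21} and is quoted in
\cite{Leb26}; we include a short proof by the usual exponential tilting. No result of
these papers is used in the proofs below.

\section{The Laplace transform of the probabilistic model}

\subsection{The model}
For $h\in\Z$ and $t,\theta\in[0,1]$, let
\[
\gamma(h,t):=\int_0^te^{2\pi ihx}\,dx,
\qquad
c_h=c_h(t,\theta):=\Re\big(e^{\pi i\theta}\gamma(h,t)\big).
\]
Then $|c_h|\leq|\gamma(h,t)|\leq1/(\pi|h|)$ for $h\neq0$, and
\begin{equation}\label{eq:ch}
c_0=t\cos\pi\theta,\qquad
c_{\pm h}=\frac{\cos(\pi\theta)\sin(2\pi ht)\mp\sin(\pi\theta)(1-\cos2\pi ht)}{2\pi h}
\quad(h\geq1).
\end{equation}
The model for $\Re(e^{\pi i\theta}S_m(a,t))$ is $\sum_hc_h\X(h)$, and the logarithm of
its Laplace transform is
\[
\Lambda(s;t,\theta):=\sum_{h\in\Z}L(sc_h).
\]

\begin{lem}\label{lem:L}
The function $L$ is even and convex. On $[0,\infty)$, both $L(y)$ and $Cy-L(y)$ are
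nondecreasing and vanish at $0$, and
\[
L(y)\ll y^2,\qquad Cy-L(y)\ll\log(2+y).
\]
\end{lem}

\begin{proof}
By symmetry $L$ is even, and by H\"older's inequality it is convex, so it is
nondecreasing on $[0,\infty)$. Next, $L'(y)=\E[\X e^{y\X}]/\E[e^{y\X}]\leq C$, and
$\E[e^{y\X}]=\E[\cosh y\X]\leq e^{C^2y^2/2}$. Finally, for $y\geq1$ we have
$\E[e^{y\X}]\geq e^{Cy-1}\Prob(\X>C-1/y)\gg e^{Cy}y^{-C_2}$.
\end{proof}

\subsection{A uniform upper bound}
Put
\[
A:=\frac C\pi,\qquad s_0:=\frac\pi2\exp(-\gamma-I_\X),\qquad
\Phi(s):=As\log\frac s{s_0},
\]
and measure the distance from $(t,\theta)$ to the centre of the square by
\[
D_s(t,\theta):=(t-\tfrac12)^2+(\theta-\tfrac12)^2\log s.
\]

\begin{thm}\label{thm:model}
For $s$ large in terms of $\X$, and uniformly for $t,\theta\in[0,1]$,
\begin{align}
\Lambda(s;\tfrac12,\tfrac12)&=\Phi(s)+O(\log s),\label{eq:centre}\\
\Lambda(s;t,\theta)&\leq\Phi(s)-\frac{As}8D_s(t,\theta)+O\Big(\frac s{\log s}\Big).
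\label{eq:uniform}
\end{align}
\end{thm}

\subsection{Proof of Theorem \ref{thm:model}}
The theorem follows from two elementary propositions. The first one provides the
majorant.

\begin{pro}\label{pro:majorant}
Let $u,v\geq0$ satisfy $u^2+v^2=1$, and let
$F(x):=\max\big(u(1-\cos x),\,v|\sin x|\big)$.
\begin{enumerate}
\item If $u\geq1/2$, there is $q\in[1/8,1]$ such that
$F(x)\leq1-v^2/8-q\cos x$ for all $x$.
\item If $u\leq1/2$, then $F(x)\leq\frac{15}{16}-\frac14\cos x-\frac3{16}\cos2x$ for
all $x$.
\end{enumerate}
\end{pro}

The second one concerns the absolutely convergent, $1$-periodic series
\[
W(t):=\sum_{h\geq1}w_h\cos2\pi ht,\qquad\text{where } w_h:=L\Big(\frac s{\pi h}\Big).
\]

\begin{pro}\label{pro:W}
For $s$ large, and uniformly for $t\in[0,1]$,
\begin{align}
W(0)&=\Phi(s)-As\log2+O(\log s),\label{eq:W0}\\
W(t)&\geq As(t-\tfrac12)^2-As\log2+O(\log s).\label{eq:Wt}
\end{align}
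Moreover $W(\frac12)=-As\log2+O(\log s)$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:model}]
If $t=\theta=1/2$, then $|c_h|$ equals $1/(\pi|h|)$ for odd $h$ and $0$ for even $h$.
Hence $\Lambda(s;\frac12,\frac12)=W(0)-W(\frac12)$, which gives \eqref{eq:centre}.

In general, let $u=\sin\pi\theta$ and $v=|\cos\pi\theta|$. By \eqref{eq:ch} and the
identity $|x+y|+|x-y|=2\max(|x|,|y|)$, we have $\pi h(|c_h|+|c_{-h}|)=F(2\pi ht)$ for
$h\geq1$. Since $\pi h|c_{\pm h}|\leq1$, convexity gives
$L(sc_{\pm h})\leq\pi h|c_{\pm h}|\,w_h$. Also $L(sc_0)\leq Csv$. Therefore
\begin{equation}\label{eq:paired}
\Lambda(s;t,\theta)\leq Csv+\sum_{h\geq1}w_hF(2\pi ht).
\end{equation}

If $u\geq1/2$, the last sum is at most $(1-v^2/8)W(0)-qW(t)$. We apply Proposition
\ref{pro:W}, which shows in particular that $W(0)\geq\frac12As\log s$, and obtain
\[
\Lambda(s;t,\theta)\leq\Phi(s)-\frac{As}8(t-\tfrac12)^2-\frac{v^2}{16}As\log s
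+Csv+O(\log s).
\]
This implies \eqref{eq:uniform}, because
\[
Csv\leq\frac{v^2}{32}As\log s+\frac{8C^2s}{A\log s}
\qquad\text{and}\qquad v\geq2|\theta-\tfrac12|.
\]

If $u\leq1/2$, then \eqref{eq:paired} and the two propositions give
\[
\Lambda(s;t,\theta)\leq Cs+\tfrac{15}{16}W(0)-\tfrac14W(t)-\tfrac3{16}W(2t)
\leq\tfrac{15}{16}As\log s+O(s).
\]
This suffices for large $s$, since
$\Phi(s)-\frac{As}8D_s(t,\theta)\geq\frac{31}{32}As\log s-O(s)$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:majorant}}
Both parts come from the inequality between the arithmetic and geometric means.
Suppose that $u\geq1/2$. Since $\sin^2x=(1-\cos x)(1+\cos x)$,
\[
v|\sin x|\leq u(1-\cos x)+\frac{v^2}{4u}(1+\cos x)=p-q\cos x,
\qquad p:=u+\frac{v^2}{4u},\quad q:=u-\frac{v^2}{4u}.
\]
The middle expression is also at least $u(1-\cos x)$, so it bounds $F(x)$. We have
$1\geq q\geq\frac12-\frac38=\frac18$ and
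\[
1-p=(1-u)\Big(1-\frac{1+u}{4u}\Big)\geq\frac{1-u}4\geq\frac{v^2}8,
\]
which proves (1). If $u\leq1/2$, then
\[
F(x)\leq\frac{1+F(x)^2}2\leq\frac12\Big(1+\sin^2x+\frac{(1-\cos x)^2}4\Big)
=\frac{15}{16}-\frac14\cos x-\frac3{16}\cos2x,
\]
which proves (2). \qed

\subsection{Proof of Proposition \ref{pro:W}}
Let $y=s/\pi$, so that $Cy=As$. By Lemma \ref{lem:L}, the function
$x\mapsto f_\X(y/x)$ is $O(\log s)$ on $[1,\infty)$, and is monotone on each of $[1,y]$
and $(y,\infty)$. Comparing a sum with an integral, we find
\[
\sum_{h\geq1}f_\X(y/h)=y\int_0^y\frac{f_\X(x)}{x^2}\,dx+O(\log s)=AsI_\X+O(\log s).
\]
Adding $\sum_{h\leq y}As/h=As(\log y+\gamma)+O(1)$ gives \eqref{eq:W0}.

For the remaining assertions we may assume that $0<t\leq1/2$, since $W(1-t)=W(t)$ and
$W(0)\geq0$. We use Abel's inequality: if $(b_h)$ is nonincreasing with limit $0$, then
\begin{equation}\label{eq:abel}
\Big|\sum_{h>N}b_h\cos2\pi ht\Big|\leq\frac{b_{N+1}}{\sin\pi t}\leq\frac{b_{N+1}}{2t}.
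\end{equation}
By Lemma \ref{lem:L}, it applies both to $w_h$ and to $As/h-w_h$, and the latter
sequence is $O(\log s)$.

Suppose first that $t\geq1/3000$. The classical expansion
$\sum_{h\geq1}h^{-1}\cos2\pi ht=-\log(2\sin\pi t)$, together with \eqref{eq:abel} for
$b_h=As/h-w_h$ and $N=0$, gives
\[
W(t)=-As\log(2\sin\pi t)+O(\log s).
\]
This evaluates $W(\frac12)$. It also gives \eqref{eq:Wt}, as
$-\log\sin\pi t\geq\frac{\pi^2}2(t-\frac12)^2$.

If $t<1/3000$, take $N=\lfloor1/(6t)\rfloor\geq500$. For $h\leq N$ we have
$\cos2\pi ht\geq1/2$, so \eqref{eq:abel} with $b_h=w_h\leq As/h$ yields
\[
W(t)\geq\frac12\sum_{h\leq500}w_h-\frac{As}{2t(N+1)}
\geq As\Big(\frac{\log500}2-3\Big)+O(\log s).
\]
Since $\log500>6$ and $(t-\frac12)^2<\log2$, this is stronger than \eqref{eq:Wt}. \qed

\section{Distribution of the maximum in the family}

\subsection{Preliminaries}
For $V$ in the range \eqref{eq:range}, we fix $s:=s_0e^{V/A-1}$. Thus
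\begin{equation}\label{eq:saddle}
\Phi'(s)=V,\qquad\Phi(s)-sV=-As,\qquad As=A_0e^{\pi V/C}.
\end{equation}
By taking $V_0$ large in terms of $\X$, we ensure that $s$ exceeds any given constant
depending on $\X$, that $\log s\asymp V$, and that
\begin{equation}\label{eq:srange}
s\leq\frac{\log m}{(\log_2m)^2},\qquad 40\,Cs\log s\leq\frac{\log m}{\log_2m}.
\end{equation}

Enlarge $C_1$ so as to absorb the implied constant in the moment condition of
Assumption (Law). For real numbers $d_h$, indexed by $-m/2<h\leq m/2$, and for
$k\leq\log m/\log_2m$, expanding the powers gives
\begin{equation}\label{eq:moments}
\bigg|\E_m\Big[\Big(\sum_hd_h\fa(h)\Big)^k\Big]-\E\Big[\Big(\sum_hd_h\X(h)\Big)^k\Big]\bigg|
\leq m^{-1/2}\Big(C_1\sum_h|d_h|\Big)^k.
\end{equation}
Khintchine's inequality states that
$\E[(\sum\varepsilon_hb_h)^k]\leq(k\sum b_h^2)^{k/2}$ for even $k$, real $b_h$ and
independent uniform signs $\varepsilon_h$. Applying it conditionally on the $|\X(h)|$,
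we get
\begin{equation}\label{eq:khintchine}
\E\Big[\Big(\sum_hd_h\X(h)\Big)^k\Big]\leq\Big(C^2k\sum_hd_h^2\Big)^{k/2}
\qquad(k\text{ even}).
\end{equation}
Lastly, Fourier inversion gives
\begin{equation}\label{eq:fourier}
S_m(a,t)=\sum_{-m/2<h\leq m/2}\gamma_m(h,t)\fa(h),\qquad
\gamma_m(h,t)=\gamma(h,t)+O\Big(\frac1m\Big),
\end{equation}
where $\gamma_m(h,t):=m^{-1}\sum_{0\leq n\leq mt}e_m(hn)$. The estimate is clear for
$h=0$. For $h\neq0$, sum the geometric series and use $1/(e^{ix}-1)=1/(ix)+O(1)$ for
$0<|x|\leq\pi$.

\subsection{Discretization and the exceptional set}
Let $H$ be the power of $2$ in $[s^3,2s^3)$, and write $t^*:=\lfloor Ht\rfloor/H$. We
shall work with the short sums
\[
T(a,t):=\sum_{|h|\leq H}\gamma(h,t)\fa(h),\qquad
Y_{t,\theta}(a):=\Re\big(e^{\pi i\theta}T(a,t)\big)=\sum_{|h|\leq H}c_h\fa(h).
\]
Both are at most $3C\log s$ in modulus for every $a$, because
\begin{equation}\label{eq:l1}
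\sum_{|h|\leq H}|\gamma(h,t)|\leq1+\frac2\pi(1+\log H)\leq3\log s.
\end{equation}

\begin{pro}\label{pro:chain}
There is a set $\Ecal\subset\Omega_m$ with $\Prob_m(\Ecal)\leq e^{-2As}$ such that
\[
|S_m(a,t)-T(a,t^*)|\leq s^{-1/4}\qquad\text{for all }a\notin\Ecal\text{ and }t\in[0,1].
\]
\end{pro}

\begin{proof}
Define integers $j_0<J$ by $2^{j_0}=H$ and $2m^{1/2-\delta}\leq2^J<4m^{1/2-\delta}$.
Put $t_j:=2^{-j}\lfloor2^jt\rfloor$, so that $t_{j_0}=t^*$, and let
\[
Z_{j_0}:=\max_t|S_m(a,t^*)-T(a,t^*)|,\qquad
Z_j:=\max_t|S_m(a,t_j)-S_m(a,t_{j-1})|\quad(j_0<j\leq J).
\]
With $Z:=\sum_{j=j_0}^JZ_j$ and $R:=\max_t|S_m(a,t)-S_m(a,t_J)|$, we have
$|S_m(a,t)-T(a,t^*)|\leq Z+R$. We therefore let $\Ecal$ be the set where $Z$ or $R$
exceeds $\frac12s^{-1/4}$.

The sums in $R$ run over intervals of length at most $\frac12m^{1/2+\delta}$. Since
$s\leq\log m$, Assumption (Tightness) and Markov's inequality give, for large $m$,
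\[
\Prob_m\big(R>\tfrac12s^{-1/4}\big)\leq m^{-\delta/2}\leq\tfrac12e^{-2As},
\]
the last step by \eqref{eq:srange}.

Now $t_j$ takes $2^j+1$ values and determines $t_{j-1}$. By \eqref{eq:fourier}, each
$Z_j$ with $j_0\leq j\leq J$ is thus the largest modulus of $2^j+1$ linear forms
$\sum_hd_h\fa(h)$, with coefficients independent of $a$ and satisfying
\[
d_h\ll\min\big(2^{-j},1/|h|\big),\qquad\text{so that}\qquad
\sum_h|d_h|^2\ll2^{-j},\quad\sum_h|d_h|\ll\log m.
\]
Let $k$ be the even integer in $[s,s+2)$, and let $\|\cdot\|_k$ be the norm of
$L^k(\Prob_m)$. Applying \eqref{eq:moments} and \eqref{eq:khintchine} to real and
imaginary parts, we see that each of these forms has norm
$\ll\sqrt{s2^{-j}}+m^{-1/(2k)}(\log m)^2$, where one factor $\log m$ absorbs $C_1$. We
bound the $k$th power of a maximum by the sum of the $k$th powers. As $k\geq6$ and
$2^j<4m^{1/2-\delta}$, this gives
\[
\|Z_j\|_k\ll2^{j/k}\Big(\sqrt{s2^{-j}}+m^{-1/(2k)}(\log m)^2\Big)
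\ll\sqrt s\,2^{-j/3}+m^{-\delta/k}(\log m)^2.
\]
By \eqref{eq:srange}, $m^{-\delta/k}\leq\exp(-\frac\delta2(\log_2m)^2)\leq(\log m)^{-4}$
for large $m$. Summing over the $O(\log m)$ values of $j$, we obtain
\[
\|Z\|_k\ll\sqrt s\,H^{-1/3}+\frac1{\log m}\ll s^{-1/2}.
\]
Hence $\Prob_m(Z>\frac12s^{-1/4})\leq(2s^{1/4}\|Z\|_k)^k\leq\frac12e^{-2As}$, since $s$
is large and $k\geq s$.
\end{proof}

\subsection{The Laplace transform of the short sums}

\begin{pro}\label{pro:laplace}
Uniformly for $t,\theta\in[0,1]$ and real $z$ with $|z|\leq2s$,
\[
\log\E_m\big[e^{zY_{t,\theta}}\big]=\Lambda(|z|;t,\theta)+O(1).
\]
\end{pro}

\begin{proof}
Let $\Y:=\sum_{|h|\leq H}c_h\X(h)$ and $K:=\lfloor\log m/\log_2m\rfloor$. By
\eqref{eq:l1} and \eqref{eq:srange}, both $|zY_{t,\theta}|$ and $|z\Y|$ are at most
$6Cs\log s\leq(K+1)/(2e)$. As $k!\geq(k/e)^k$, the terms of degree $k>K$ in the Taylor
series of $e^{zY_{t,\theta}}$ contribute at most $\sum_{k>K}2^{-k}=2^{-K}$, and the
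same holds for $e^{z\Y}$. We compare the other terms by \eqref{eq:moments}, and find
\[
\big|\E_m[e^{zY_{t,\theta}}]-\E[e^{z\Y}]\big|
\leq2^{1-K}+m^{-1/2}e^{6C_1s\log s}\leq\frac12
\]
for large $m$, by \eqref{eq:srange}. To conclude, note that $\E[e^{z\Y}]\geq1$ and
that, by Lemma \ref{lem:L},
\[
\log\E[e^{z\Y}]=\sum_{|h|\leq H}L(zc_h)=\Lambda(|z|;t,\theta)+O(s^2/H).\qedhere
\]
\end{proof}

\subsection{Large values of the maximum}
For $0\leq\eta\leq1$, let $\Bcal_\eta$ be the set of $a\in\Omega_m$ such that
$|\Re(e^{\pi i\theta}S_m(a,t))|>V$ for some $(t,\theta)\in[0,1]^2$ with
$D_s(t,\theta)\geq\eta$. Put also $\rho:=s^{-1/5}$. The two theorems follow from the
next upper and lower bounds.

\begin{pro}\label{pro:upper}
Uniformly for $0\leq\eta\leq1$,
\[
\Prob_m(\Bcal_\eta)\leq\exp\Big[-As\Big(1+\frac\eta8+O\Big(\frac1V\Big)\Big)\Big].
\]
\end{pro}

\begin{pro}\label{pro:lower}
Let $Y$ be a real function on $\Omega_m$ such that
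$\log\E_m[e^{zY}]=\Phi(z)+O(\log s)$ for $s\leq z\leq3s/2$. Then
\[
\Prob_m(Y>V+A\rho)\geq\exp\big[-As(1+O(\rho))\big].
\]
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $As=A_0e^{\pi V/C}$. Since $\Ncal_m(V)=\Prob_m(\Bcal_0)$, the upper bound is
the case $\eta=0$ of Proposition \ref{pro:upper}.

By Proposition \ref{pro:laplace} and \eqref{eq:centre}, Proposition \ref{pro:lower}
applies to $Y=Y_{1/2,1/2}$. If $Y(a)>V+A\rho$ and $a\notin\Ecal$, then
$|S_m(a,\frac12)|>V+A\rho-s^{-1/4}>V$. Hence
\[
\Ncal_m(V)\geq e^{-As(1+O(\rho))}-e^{-2As}=e^{-As(1+O(\rho))}.
\]
As $\rho\ll1/V$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take $\eta=V^{-4/5}$, and increase $V_0$ so that Theorem \ref{thm:main} also applies
to $V+\eta$. Let $\Acal$ be the set of $a\notin\Bcal_\eta$ with
$V<\M(\varphi_a)\leq V+\eta$. For $a\in\Acal$ we have $D_s(t_a,\theta_a)<\eta$. Since
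$\log s\asymp V$, all three estimates hold on $\Acal$. Among the $a$ with
$\M(\varphi_a)>V$, the proportion lying outside $\Acal$ is at most
\[
\frac{\Prob_m(\Bcal_\eta)+\Ncal_m(V+\eta)}{\Ncal_m(V)}
\leq e^{-As(\eta/8+O(1/V))}+e^{-As(\eta/A+O(1/V))}.
\]
As $\eta V=V^{1/5}$ is large, this is $\ll\exp(-c\eta e^{\pi V/C})$ for some $c>0$
depending only on $\X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:upper}]
Let $a\in\Bcal_\eta\setminus\Ecal$, and let $(t,\theta)$ be as in the definition of
$\Bcal_\eta$. Proposition \ref{pro:chain} and the bound $|T(a,t^*)|\leq3C\log s$ give
\[
|Y_{t^*,\theta^*}(a)|>V-s^{-1/4}-\frac{3\pi C\log s}H\geq V-2s^{-1/4}.
\]
Moreover $D_s(t^*,\theta^*)\geq\eta-(1+\log s)/H$. Fix a grid point $(t^*,\theta^*)$
with this last property, and a sign. By Markov's inequality, Proposition
\ref{pro:laplace}, \eqref{eq:uniform} and \eqref{eq:saddle},
\begin{align*}
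\Prob_m\big(\pm Y_{t^*,\theta^*}>V-2s^{-1/4}\big)
&\leq\exp\big(\Lambda(s;t^*,\theta^*)-sV+O(s^{3/4})\big)\\
&\leq\exp\big(-As(1+\eta/8)+O(s/\log s)\big).
\end{align*}
There are at most $2(H+1)^2=e^{O(\log s)}$ choices of grid point and sign. We sum over
them, add $\Prob_m(\Ecal)\leq e^{-2As}$, and recall that $\log s\asymp V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:lower}]
For $j=1,2,3$, put $z_j:=se^{j\rho}$ and $V_j:=\Phi'(z_j)=V+jA\rho$. Considering
separately the cases $Y\leq V_1$, $V_1<Y<V_3$ and $Y\geq V_3$, we see that
\[
e^{z_2Y}\leq e^{z_2V_3}\mathbf 1_{Y>V_1}+\sum_{j\in\{1,3\}}e^{z_jY+(z_2-z_j)V_j}.
\]
We have $\Phi''\geq A/(2s)$ on $[s,2s]$, and $|z_2-z_j|\geq s\rho$ for $j=1,3$. By
Taylor's formula, the $j$th term of the last sum therefore has expectation
\[
\exp\big(\Phi(z_j)+(z_2-z_j)\Phi'(z_j)+O(\log s)\big)
\leq\exp\big(\Phi(z_2)-\tfrac14As\rho^2+O(\log s)\big).
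\]
Since $s\rho^2=s^{3/5}$, this is at most $\frac14\E_m[e^{z_2Y}]$. It follows that
\[
\Prob_m(Y>V_1)\geq\tfrac12e^{-z_2V_3}\,\E_m[e^{z_2Y}]
=\exp\big(\Phi(z_2)-z_2V_3+O(\log s)\big).
\]
Finally, $\Phi(z_2)-z_2V_3=-Az_2(1+\rho)=-As(1+O(\rho))$.
\end{proof}

\begin{rem}\label{rem:sharp}
The frequency $0$ forces an error of order $1/V$ in Theorem \ref{thm:main}. To see
this, put $U:=\sqrt{V^2+C^2/4}$, and choose $\theta$ with $u:=\sin\pi\theta=V/U$ and
$v:=\cos\pi\theta=C/(2U)$. By \eqref{eq:ch}, \eqref{eq:centre} and Lemma \ref{lem:L},
we have for $s\leq z\leq3s/2$
\[
\Lambda(z/u;\tfrac12,\theta)=\Lambda(z;\tfrac12,\tfrac12)+L\Big(\frac{vz}{2u}\Big)
=\Phi(z)+\frac{Cvz}{2u}+O(\log s).
\]
As $u\geq3/4$, Proposition \ref{pro:laplace} shows that Proposition \ref{pro:lower}
applies to $Y=(Y_{1/2,\theta}-Cv/2)/u$. If $Y(a)>V+A\rho$ and $a\notin\Ecal$, then
$\M(\varphi_a)>uV+Cv/2=U$. Since $V=U-C^2/(8U)+O(U^{-3})$, we conclude that
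\[
-\log\Ncal_m(U)\leq A_0e^{\pi V/C}\big(1+O(\rho)\big)
=A_0e^{\pi U/C}\Big(1-\frac{\pi C}{8U}+O\Big(\frac1{U^2}\Big)\Big).
\]
\end{rem}

\end{document}
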